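# A SHORT PROOF OF THE CENTRAL LIMIT THEOREM FOR LINEAR EIGENVALUE STATISTICS OF RANDOM MATRICES WITH INDEPENDENT ENTRIES

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the theorems of Lytova and Pastur on Gaussian fluctuations of linear eigenvalue statistics of real Wigner and sample covariance matrices. The entries may have any fourth cumulant, and their fourth moments satisfy a Lindeberg condition. By resampling a random part of the entries, we reduce the central limit theorem to a law of large numbers for the resolvents of two correlated matrices, and this law follows from a scalar linear equation. The argument is the same for both ensembles. It involves no truncation, no cumulant expansion and no comparison with Gaussian matrices. Test functions need two derivatives instead of five, and the third moments of the entries need not coincide.

**1. Introduction.** Let $M$ be an $n\times n$ real symmetric random matrix with eigenvalues $\lambda_1,\dots,\lambda_n$. The linear eigenvalue statistic of a test function $\varphi$ and its centered version are

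$$(1.1)\qquad \mathcal N_n[\varphi]=\sum_{l=1}^n\varphi(\lambda_l)=\operatorname{Tr}\varphi(M),\qquad \mathcal N_n^\circ[\varphi]=\mathcal N_n[\varphi]-\mathbf E\{\mathcal N_n[\varphi]\}.$$

For many ensembles $\mathcal N_n^\circ[\varphi]$ obeys the central limit theorem (CLT) without any normalization. Polynomial test functions were treated by the moment method in [1, 11, 16]. Traces of resolvents and analytic test functions were treated by martingale methods in [2, 3, 9], and invariant ensembles were studied in [10]. The dependence of the variance on the fourth cumulant of the entries appears in [12].

Lytova and Pastur ([14], Theorems 3.6 and 4.5) proved the CLT for Wigner and sample covariance matrices under a Lindeberg condition on the fourth moments, for test functions whose Fourier transform satisfies

$$(1.2)\qquad \int(1+|t|^5)|\widehat\varphi(t)|\,dt<\infty .$$

They settle the Gaussian case first. They then truncate the entries, bound the variance by repeated interpolation with the Gaussian ensemble, and derive an integral equation by a cumulant expansion.

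The shortest earlier proof known to us is that of Shcherbina [15], which also admits test functions of Sobolev class $H^{3/2+\varepsilon}$. There the entries are truncated, and the second and fourth central moments of the trace of the resolvent are estimated. A Schur complement is then expanded to fourth order, which gives an equation for the covariance of this trace with $e^{i\theta\mathcal N_n^\circ}$. Still rougher test functions are covered in [13, 17], under stronger assumptions on the entries.

In this paper we prove the two theorems of [14] (see Theorems 3.1 and 4.1) using normalized traces only to leading order. An exact covariance formula expresses the derivative of the characteristic function through the dependence of $\mathcal N_n[\varphi]$ on one entry at a time. This dependence is quadratic, up to an error that the Lindeberg condition makes negligible, and the quadratic coefficient is asymptotically constant. The CLT is thereby reduced to a law of large numbers for the linear coefficients. For Wigner matrices the main step is

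$$(1.3)\qquad \frac1n\operatorname{Tr}\,(z-M)^{-1}(\tilde z-\widetilde M)^{-1}\to\frac{g\tilde g}{1-tg\tilde g}.$$

Here $\widetilde M$ shares each entry with $M$ with probability $t$, and $g,\tilde g$ are the Stieltjes transforms of the semicircle law at $z,\tilde z$. Integration over $t$ gives the Gaussian part of the variance.

Several ingredients are due to others. The covariance formula is Chatterjee's ([6], Lemma 2.3), and so is the idea of deducing a CLT from it. He applied its Gaussian counterpart to random matrices in [7], for entries that are smooth functions of Gaussian variables and without computing the limiting variance. Products of resolvents of two matrices with common entries occur in the conditional variances of the martingales in [2, 3]. Passing from resolvents to general test functions by a variance bound follows [15], and the Chebyshev form of the variance is known from [3, 10]. Our contribution is the reduction in Theorem 2.1 and the way it combines with these ideas. All the ingredients are proved below.

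Section 2 concerns general functions of independent random variables. Section 3 treats Wigner matrices, and Section 4 applies the same propositions to sample covariance matrices.

Throughout, $C$ denotes constants independent of $n$ and of the indices. We write $U\simeq U'$ if $\mathbf E\{|U-U'|\}\to0$ as $n\to\infty$, uniformly in any free matrix indices. For complex random variables the covariance is bilinear, and $\mathbf{Var}\{U\}=\mathbf E\{|U-\mathbf E\{U\}|^2\}$.

## 2. Functions of independent random variables.

2.1. *Generalities.* Let $\xi=\{\xi_p\}_{p\in P}$ be a finite family of independent real random variables, and let $t\in[0,1]$. Define $\tilde\xi$ as follows: independently for each $p$, keep $\xi_p$ with probability $t$, and otherwise replace it by an independent copy. Then $(\xi,\tilde\xi)$ and $(\tilde\xi,\xi)$ have the same law.

Let $\eta$ be a copy of $\xi$ independent of $(\xi,\tilde\xi)$. Denote by $\xi^p$ and $\tilde\xi^p$ the vectors $\xi$ and $\tilde\xi$ with the $p$th coordinate replaced by the same variable $\eta_p$. The subscript $\eta$ means that only $\eta$ is averaged. We write $e_p$ for the coordinate vectors and $D_p=\partial/\partial x_p$.

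PROPOSITION 2.1. *If $F(\xi)$ and $\Phi(\xi)$ are square integrable, then*

$$(2.1)\qquad \mathbf{Cov}\{F(\xi),\Phi(\xi)\}=\int_0^1\sum_p\mathbf E\big\{\mathbf{Cov}_\eta\{F(\xi^p),\Phi(\tilde\xi^p)\}\big\}\,dt .$$

PROOF. Give each coordinate its own probability $t_p$. Then $\mathbf E\{F(\xi)\Phi(\tilde\xi)\}$ is affine in $t_p$. Its slope is the value with equal $p$th coordinates minus the value with independent $p$th coordinates, which is the $p$th summand in (2.1). Now integrate along the diagonal $t_p=t$. $\square$

The next bound is a form of the Efron–Stein inequality [8], with a standard symmetrization (cf. [5], Chapter 3).

PROPOSITION 2.2. *Let $F$ be real, let $F(\xi)$ be square integrable, and suppose that for all $x$, $s$ and $p$*

$$(2.2)\qquad |F(x+se_p)-F(x)-sD_pF(x)|\le K_p(x)s^2 .$$

*Then*

$$(2.3)\qquad \mathbf{Var}\{F(\xi)\}\le 8\sum_p\mathbf E\{\xi_p^2\}\,\mathbf E\{(D_pF(\xi))^2\}+32\sum_p\mathbf E\{\xi_p^4\}\,\mathbf E\{K_p(\xi)^2\}.$$

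PROOF. By (2.1), the Schwarz inequality and the symmetry between $\xi_p$ and $\eta_p$,

$$\mathbf{Var}\{F(\xi)\}\le\frac12\sum_p\mathbf E\{(F(\xi^p)-F(\xi))^2\}\le\sum_p\mathbf E\{(F(\xi^p)-F(\xi))^2\mathbf 1_{|\xi_p|\le|\eta_p|}\}.$$

If $|\xi_p|\le|\eta_p|$, then (2.2) gives $|F(\xi^p)-F(\xi)|\le2|\eta_p||D_pF(\xi)|+4\eta_p^2K_p(\xi)$. Square this and use the independence of $\eta$ and $\xi$. $\square$

2.2. *Central limit theorem.* Now let $P$ and $\xi$ depend on $n$, and assume that

$$(2.4)\qquad |P|\le Cn^2,\qquad \mathbf E\{\xi_p\}=0,\qquad \mathbf E\{\xi_p^4\}\le Cn^{-2},$$

$$(2.5)\qquad \sum_p\mathbf E\{\xi_p^4\mathbf 1_{|\xi_p|>\tau}\}\to0\qquad\text{for every }\tau>0 .$$

THEOREM 2.1. *Assume (2.4), (2.5) and $\sum_p\mathbf{Var}\{\xi_p^2\}\to\nu$. Let $F=F_n$ be a real $C^3$ function on $\mathbb R^P$, let $b\in\mathbb R$, and put $S_p(x)=D_pF(x)-bx_p$. Suppose that:*

(i) *$|D_p^lF|\le C$ for $l=1,2,3$, and $\sum_p(D_pF)^2\le Cn$, everywhere on $\mathbb R^P$;*

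(ii) *$n^{-2}\sum_p|D_p^2F(\xi)-b|\simeq0$;*

(iii) *$\sum_p\mathbf E\{\xi_p^3\}S_p(\xi)\simeq0$;*

(iv) *$\sum_p\mathbf E\{\xi_p^2\}S_p(\xi)S_p(\tilde\xi)\simeq\gamma(t)$ for each $t\in[0,1]$, where $\gamma$ is continuous and nonrandom.*

*Then the law of $F(\xi)-\mathbf E\{F(\xi)\}$ tends to the centered normal law with variance*

$$(2.6)\qquad V=\int_0^1\gamma(t)\,dt+\frac{b^2\nu}4 .$$

PROOF. Let $\theta$ range over a bounded interval, and put

$$\Phi(x)=e^{i\theta(F(x)-\mathbf E\{F(\xi)\})},\qquad Z_n(\theta)=\mathbf E\{\Phi(\xi)\},\qquad Q_p(x)=S_p(x)\eta_p+\tfrac12b\eta_p^2 .$$

For a family $U_p$ of random variables define the seminorm $\|U_p\|_*^2=\sum_p\mathbf E\{\mathbf{Var}_\eta\{U_p\}\}$. By (i) and (2.4), $\|Q_p(\xi)\|_*\le C$. We claim that

$$(2.7)\qquad \|F(\xi^p)-Q_p(\xi)\|_*\to0,\qquad \|\Phi(\xi^p)-i\theta\Phi(\xi)Q_p(\xi)\|_*\to0 .$$

Let $(\Psi,\chi)$ be either $(F,1)$ or $(\Phi,i\theta\Phi)$. In both cases

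$$D_p\Psi=\chi D_pF,\qquad D_p^2\Psi=\chi b+\varepsilon_p,\qquad |\varepsilon_p|\le C\big(|D_p^2F-b|+(D_pF)^2\big).$$

Put $\zeta_p=\eta_p-\xi_p$. Since $D_p^2\Psi$ and $D_p^3\Psi$ are bounded, Taylor's formula at the point $\xi$ gives

$$(2.8)\qquad \Psi(\xi^p)=\Psi+\chi\big(\zeta_pD_pF+\tfrac12b\zeta_p^2\big)+\tfrac12\varepsilon_p\zeta_p^2+r_p,\qquad |r_p|\le C\min\{\zeta_p^2,|\zeta_p|^3\}.$$

The first two terms on the right differ from $\chi Q_p(\xi)$ by a quantity that does not depend on $\eta$.

For the third term, note that $\mathbf{Var}_\eta\{\zeta_p^2\}\le C(n^{-2}+n^{-1}\xi_p^2)$. The Schwarz inequality, (2.4), (i) and (ii) then yield

$$\|\varepsilon_p\zeta_p^2\|_*^2\le C\Big(n^{-2}\sum_p\mathbf E\{|\varepsilon_p|^4\}\Big)^{1/2}\to0 .$$

For the last term, $|\zeta_p|\le2\max\{|\xi_p|,|\eta_p|\}$ implies, for every $\tau>0$,

$$\|r_p\|_*^2\le C\sum_p\mathbf E\{\min(\xi_p^4,\xi_p^6)\}\le C\tau^2+C\sum_p\mathbf E\{\xi_p^4\mathbf 1_{|\xi_p|>\tau}\}.$$

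So $\|r_p\|_*\to0$ by (2.5), and (2.7) is proved. It also holds with $\tilde\xi$ in place of $\xi$, because the two vectors have the same law.

We have $Z_n'(\theta)=i\,\mathbf{Cov}\{F(\xi),\Phi(\xi)\}$. Hence (2.1), (2.7) and the Schwarz inequality give

$$(2.9)\qquad Z_n'(\theta)=-\theta\int_0^1\mathbf E\{\Phi(\tilde\xi)\Gamma_n(t)\}\,dt+o(1),$$

where

$$\begin{aligned}\Gamma_n(t)&=\sum_p\mathbf{Cov}_\eta\{Q_p(\xi),Q_p(\tilde\xi)\}\\&=\sum_p\Big[\mathbf E\{\xi_p^2\}S_p(\xi)S_p(\tilde\xi)+\frac b2\mathbf E\{\xi_p^3\}\big(S_p(\xi)+S_p(\tilde\xi)\big)+\frac{b^2}4\mathbf{Var}\{\xi_p^2\}\Big].\end{aligned}$$

By (iii) and (iv), $\Gamma_n(t)\simeq\gamma(t)+b^2\nu/4$. Moreover, $\mathbf E\{|\Gamma_n(t)|\}\le\|Q_p(\xi)\|_*^2\le C$. Since $|\Phi|=1$ and $\mathbf E\{\Phi(\tilde\xi)\}=Z_n(\theta)$, dominated convergence turns (2.9) into

$$Z_n'(\theta)=-\theta VZ_n(\theta)+o(1),$$

uniformly for bounded $\theta$. As $Z_n(0)=1$, it follows that $Z_n(\theta)\to e^{-V\theta^2/2}$. $\square$

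## 3. Wigner ensembles.

3.1. *Generalities.* A Wigner matrix is $M=n^{-1/2}W$, where $W$ is real symmetric and the entries $W_{jk}$, $1\le j\le k\le n$, are independent. Their laws may depend on $j$, $k$ and $n$. We assume that

$$(3.1)\qquad \mathbf E\{W_{jk}\}=0,\qquad \mathbf E\{W_{jk}^2\}=(1+\delta_{jk})w^2,$$

$$(3.2)\qquad \mathbf E\{W_{jk}^4\}\le C,\qquad n^{-2}\sum_{j,k}\mathbf E\{W_{jk}^4\}\to\mu_4,$$

$$(3.3)\qquad n^{-2}\sum_{j,k}\mathbf E\{W_{jk}^4\mathbf 1_{|W_{jk}|>\tau\sqrt n}\}\to0\qquad\text{for every }\tau>0 .$$

Let $\mathcal L$ be the space of real $C^2$ functions $\varphi$ such that $\varphi'$ and $\varphi''$ vanish at infinity. We equip it with the seminorm $\|\varphi\|_{\mathcal L}=\sup|\varphi'|+\sup|\varphi''|$. By the Riemann–Lebesgue lemma, $\mathcal L$ contains every real $\varphi$ satisfying (1.2).

PROPOSITION 3.1. *For $\varphi\in\mathcal L$ and real symmetric matrices $A$, $B$,*

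$$(3.4)\qquad |\operatorname{Tr}\varphi(A+B)-\operatorname{Tr}\varphi(A)-\operatorname{Tr}\varphi'(A)B|\le\tfrac12\|\varphi\|_{\mathcal L}\operatorname{Tr}B^2 .$$

*For Wigner matrices satisfying (3.1) and (3.2),*

$$(3.5)\qquad \mathbf{Var}\{\mathcal N_n[\varphi]\}\le C\|\varphi\|_{\mathcal L}^2 .$$

PROOF. We argue as for Klein's trace inequality. Let $\alpha_k,u_k$ and $\beta_l,v_l$ be the eigenvalues and orthonormal eigenvectors of $A$ and $A+B$. The expression inside the modulus in (3.4) equals

$$\sum_{k,l}(u_k,v_l)^2\big[\varphi(\beta_l)-\varphi(\alpha_k)-\varphi'(\alpha_k)(\beta_l-\alpha_k)\big],$$

while $\operatorname{Tr}B^2=\sum_{k,l}(u_k,v_l)^2(\beta_l-\alpha_k)^2$. This proves (3.4).

Regard $F=\operatorname{Tr}\varphi(M)$ as a function of the entries $M_{jk}$, $j\le k$. By (3.4), condition (2.2) holds with $K_{jk}=\|\varphi\|_{\mathcal L}$ and $D_{jk}F=(2-\delta_{jk})\varphi'(M)_{jk}$. Since $\sum(D_{jk}F)^2\le2\operatorname{Tr}\varphi'(M)^2\le2n\|\varphi\|_{\mathcal L}^2$, (2.3) gives (3.5). $\square$

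Let $\Omega$ be a nonempty open subset of the upper half-plane, and let $\Omega^*$ be its reflection in the real axis. Denote by $\mathcal L_\Omega$ the set of $f\in\mathcal L$ whose derivative is a finite sum

$$(3.6)\qquad f'(\lambda)=\sum_r\frac{d_r}{z_r-\lambda},\qquad z_r\in\Omega\cup\Omega^*,$$

with the terms occurring in complex conjugate pairs.

PROPOSITION 3.2. *Let the statistics $\mathcal N_n$ satisfy (3.5), and let $V$ be a continuous functional on $\mathcal L$. If $\mathcal N_n^\circ[f]$ is asymptotically normal with mean zero and variance $V[f]$ for all $f\in\mathcal L_\Omega$, then the same is true on all of $\mathcal L$.*

PROOF. By (3.5), the characteristic functions of $\mathcal N_n^\circ[\varphi]$ and $\mathcal N_n^\circ[f]$ at $\theta$ differ by at most $C|\theta|\,\|\varphi-f\|_{\mathcal L}$. So it suffices to show that $\mathcal L_\Omega$ is dense in $\mathcal L$.

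Let $\mathcal B$ be the Banach space of complex $C^1$ functions $\psi$ with $\psi$ and $\psi'$ vanishing at infinity, normed by $\sup|\psi|+\sup|\psi'|$. Let $\mathcal B_\Omega$ be the closed span of the functions $(z-\cdot)^{-1}$, $z\in\Omega\cup\Omega^*$. The $\mathcal B$-valued map $z\mapsto(z-\cdot)^{-1}$ is analytic off the real axis. By the identity theorem in $\mathcal B/\mathcal B_\Omega$, all its values lie in $\mathcal B_\Omega$.

Hence $\mathcal B_\Omega$ contains all translates of the Poisson kernels and, by Riemann sums, the Poisson integrals of every compactly supported $\psi\in\mathcal B$. These converge to $\psi$ in $\mathcal B$, and such $\psi$ are dense. Thus $\mathcal B_\Omega=\mathcal B$. Now approximate $\varphi'$ and take real parts. $\square$

The limiting variances involve an interval $J=[\lambda_0-2\rho,\lambda_0+2\rho]$ and the functionals

$$(3.7)\qquad V_J[\varphi]=\frac1{2\pi^2}\iint_{J^2}\Big(\frac{\varphi(\lambda)-\varphi(\mu)}{\lambda-\mu}\Big)^2\frac{\big(4\rho^2-(\lambda-\lambda_0)(\mu-\lambda_0)\big)\,d\lambda\,d\mu}{\sqrt{4\rho^2-(\lambda-\lambda_0)^2}\sqrt{4\rho^2-(\mu-\lambda_0)^2}},$$

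$$(3.8)\qquad \varphi_k=\frac1\pi\int_0^\pi\varphi(\lambda_0+2\rho\cos\omega)\cos k\omega\,d\omega,\qquad k\ge1 .$$

They are continuous on $\mathcal L$. Every nonreal $z$ can be written uniquely as $z=\lambda_0+\rho(u+u^{-1})$ with $|u|<1$.

PROPOSITION 3.3. *If $f$ satisfies (3.6), with $z_r=\lambda_0+\rho(u_r+u_r^{-1})$ and $|u_r|<1$, then*

$$(3.9)\qquad f_k=\frac1k\sum_rd_ru_r^k,\qquad V_J[f]=-2\sum_{r,r'}d_rd_{r'}\log(1-u_ru_{r'}).$$

PROOF. For $\lambda=\lambda_0+2\rho\cos\omega$ we have $z_r-\lambda=\rho u_r^{-1}(1-u_re^{i\omega})(1-u_re^{-i\omega})$. Since $f=\mathrm{const}-\sum_rd_r\log(z_r-\lambda)$, expanding the logarithms gives $f_k$.

Next put $\psi(\omega)=f(\lambda_0+2\rho\cos\omega)$. The identity

$$\frac{1-\cos\omega\cos\omega'}{(\cos\omega-\cos\omega')^2}=\frac1{4\sin^2\frac{\omega-\omega'}2}+\frac1{4\sin^2\frac{\omega+\omega'}2}$$

and the evenness of $\psi$ give

$$V_J[f]=\frac1{4\pi^2}\int_{-\pi}^\pi\int_{-\pi}^\pi\frac{(\psi(\omega+s)-\psi(\omega))^2}{4\sin^2(s/2)}\,d\omega\,ds=2\sum_{k\ge1}kf_k^2 .$$

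The last step uses Parseval's identity and $\int_{-\pi}^\pi\sin^2(ks/2)\sin^{-2}(s/2)\,ds=2\pi k$. Summing the series completes the proof. $\square$

3.2. *Reduction to a law of large numbers.* We work here with a class of matrices that also covers Section 4. Let $H$ be an $N\times N$ real symmetric matrix, $N\le Cn$. Let $I_j\subset\{1,\dots,N\}$ be nonrandom sets such that $k\in I_j$ if and only if $j\in I_k$, and let $H_{jk}=0$ for $k\notin I_j$. Put $P=\{(j,k):j\le k,\ k\in I_j\}$. We assume that the variables $\xi_{(j,k)}=H_{jk}$, $(j,k)\in P$, are independent, satisfy (2.4) and (2.5), and that

$$(3.10)\qquad \mathbf E\{\xi_{(j,k)}^2\}=\frac{1+\delta_{jk}}n,\qquad \frac{|P|}{n^2}\to\sigma,\qquad \sum_p\mathbf E\{\xi_p^4\}\to\sigma\mu_4 .$$

Let $\widetilde H$ be the matrix built from $\tilde\xi$. For $|\Im z|,|\Im\tilde z|\ge1$ put

$$G=G(z)=(z-H)^{-1},\qquad \widetilde G=(\tilde z-\widetilde H)^{-1},\qquad \langle A\rangle_j=\frac1n\sum_{l\in I_j}A_{ll}.$$

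Both resolvents are symmetric and have norm at most $1$.

LEMMA 3.1. *Let $\Pi$ be a nonrandom diagonal projection, and let $v$ be a nonrandom vector with $|v_k|\le C$. Then $\mathbf E\{|(Gv)_j|\}\le C$ and*

$$(3.11)\qquad (G\widetilde H)_{jj}\simeq tG_{jj}\langle G\rangle_j,\qquad (H\widetilde H)_{jj}\simeq t|I_j|/n,$$

$$(3.12)\qquad zG_{jj}\simeq1+G_{jj}\langle G\rangle_j,$$

$$(3.13)\qquad (G\Pi\widetilde G)_{jj}\simeq G_{jj}\widetilde G_{jj}\big(\Pi_{jj}+t\langle G\Pi\widetilde G\rangle_j\big).$$

PROOF. Write $He_j=H_{jj}e_j+h$. Let $R$ be the resolvent at $z$ of the matrix $H$ with its $j$th row and column set to zero. Define $\tilde h$ and $\widetilde R$ in the same way from $\widetilde H$ and $\tilde z$. The pair $(R,\widetilde R)$ is independent of $(h,\tilde h)$, and $(Rh)_j=0$. The coordinates $k\ne j$ of the equation $(z-H)Ge_j=e_j$ give

$$(3.14)\qquad Ge_j=G_{jj}(e_j+Rh).$$

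The matrices $G-R$ and $\widetilde G-\widetilde R$ have rank and norm at most $2$. So replacing $R,\widetilde R$ by $G,\widetilde G$ inside $\langle\cdot\rangle_j$ costs $O(n^{-1})$.

If $A$ is independent of $(h,\tilde h)$ and $\|A\|\le1$, then

$$(3.15)\qquad h^TA\tilde h\simeq t\langle A\rangle_j .$$

Indeed, given $A$, the mean of the left side is $t\langle A\rangle_j+O(n^{-1})$. The terms $A_{kl}h_k\tilde h_l$ belonging to distinct sets $\{k,l\}$ are uncorrelated. Hence the conditional variance is at most $Cn^{-2}\sum_{k,l}|A_{kl}|^2\le C/n$.

By (3.14) and its analog for $\widetilde G$,

$$(G\widetilde H)_{jj}=G_{jj}(\widetilde H_{jj}+h^TR\tilde h),\qquad (H\widetilde H)_{jj}=H_{jj}\widetilde H_{jj}+h^T\tilde h,$$

$$(G\Pi\widetilde G)_{jj}=G_{jj}\widetilde G_{jj}(\Pi_{jj}+h^TR\Pi\widetilde R\tilde h).$$

Since $\mathbf E\{H_{jj}^2\}\le2/n$, (3.15) yields (3.11) and (3.13). Relation (3.12) follows from $zG=1+GH$ and (3.11) with $t=1$. Finally, $(Gv)_j=G_{jj}(v_j+v^TRh)$, and $\mathbf E\{|v^TRh|^2\}\le n^{-1}\|v\|^2\le C$. $\square$

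PROPOSITION 3.4. *Let $\Omega\subset\{\Im z>1\}$. Suppose that for all $z,\tilde z\in\Omega\cup\Omega^*$ and $t\in[0,1]$*

$$(3.16)\qquad G_{jj}G_{kk}\simeq q(z)\quad(k\in I_j),\qquad\quad \frac1n\sum_j\sum_{k\in I_j}G_{jk}\widetilde G_{jk}\simeq L_t(z,\tilde z),$$

*where $q$ and $L_t$ are nonrandom and $L_t$ is continuous in $t$. Then, for $f$ as in (3.6), $\operatorname{Tr}f(H)-\mathbf E\{\operatorname{Tr}f(H)\}$ is asymptotically normal with mean zero and variance*

$$(3.17)\qquad 2\sum_{r,r'}d_rd_{r'}\int_0^1L_t(z_r,z_{r'})\,dt+\sigma(\mu_4-3)\Big(\sum_rd_rq(z_r)\Big)^2 .$$

PROOF. We apply Theorem 2.1 with $F=\operatorname{Tr}f(H)$, $\nu=\sigma(\mu_4-1)$ and the real number $b=2\sum_rd_rq(z_r)$. We have

$$D_{jk}F=(2-\delta_{jk})f'(H)_{jk},\qquad f'(H)=\sum_rd_rG(z_r),\qquad D_{jk}G=G(D_{jk}H)G .$$

These formulas give (i). For $j<k$ they also give

$$D_{jk}^2F=2\sum_rd_r\big(G_{jj}G_{kk}+G_{jk}^2\big)(z_r).$$

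So (ii) follows from (3.16) and $\sum_{j,k}|G_{jk}|^2\le N$, since the diagonal positions contribute $O(n^{-1})$.

For (iii), put $v^{(j)}_k=n^{3/2}\mathbf E\{H_{jk}^3\}$. By Lemma 3.1,

$$\sum_p\mathbf E\{\xi_p^3\}D_pF=n^{-3/2}\sum_j\big(f'(H)v^{(j)}\big)_j\simeq0 .$$

The remaining sum $\sum_p\mathbf E\{\xi_p^3\}\xi_p$ has second moment $O(n^{-2})$.

For (iv), put $T=f'(H)-bH/2$ and $\widetilde T=f'(\widetilde H)-b\widetilde H/2$. Then $S_{(j,k)}(\xi)=2T_{jk}$ for $j<k$, and $S_{(j,j)}(\xi)=T_{jj}-bH_{jj}/2$. As $\mathbf E\{H_{jj}^2\}\le2/n$,

$$\sum_p\mathbf E\{\xi_p^2\}S_p(\xi)S_p(\tilde\xi)\simeq\frac2n\sum_j\sum_{k\in I_j}T_{jk}\widetilde T_{jk}.$$

The inner sum equals

$$\sum_{k\in I_j}f'(H)_{jk}f'(\widetilde H)_{jk}-\frac b2\big(f'(H)\widetilde H+f'(\widetilde H)H\big)_{jj}+\frac{b^2}4(H\widetilde H)_{jj}.$$

By (3.11) and (3.16), $(f'(H)\widetilde H)_{jj}\simeq bt|I_j|/(2n)$, and the same holds with $H$ and $\widetilde H$ interchanged. The last two terms therefore add up to $-b^2t|I_j|/(4n)$, in the sense of $\simeq$. Since $n^{-2}\sum_j|I_j|\to2\sigma$, condition (iv) holds with

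$$\gamma(t)=2\sum_{r,r'}d_rd_{r'}L_t(z_r,z_{r'})-\sigma b^2t .$$

Substituting this into (2.6), we obtain (3.17). $\square$

3.3. *Central limit theorem for linear eigenvalue statistics.*

THEOREM 3.1. *Let $M$ be a Wigner matrix satisfying (3.1)–(3.3), and put $\kappa_4=\mu_4-3w^4$. For every $\varphi\in\mathcal L$, the law of $\mathcal N_n^\circ[\varphi]$ tends to the centered normal law with variance*

$$(3.18)\qquad V_{\mathrm{Wig}}[\varphi]=V_{[-2w,2w]}[\varphi]+\frac{\kappa_4}{2\pi^2w^8}\Big(\int_{-2w}^{2w}\varphi(\lambda)\frac{2w^2-\lambda^2}{\sqrt{4w^2-\lambda^2}}\,d\lambda\Big)^2 .$$

PROOF. By scaling we may take $w=1$. The last term of (3.18) is then $2\kappa_4\varphi_2^2$, in the notation (3.8) with $\lambda_0=0$, $\rho=1$. By Propositions 3.1 and 3.2, it suffices to consider $f\in\mathcal L_\Omega$ with $\Omega=\{\Im z>2\}$. We use Section 3.2 with $H=M$, $I_j=\{1,\dots,n\}$ and $\sigma=1/2$.

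Write $z=g+g^{-1}$ with $|g|<1$, and define $\tilde g$ likewise from $\tilde z$. Subtracting $zg=1+g^2$ from (3.12), we get

$$z(G_{jj}-g)\simeq(G_{jj}-g)\langle G\rangle_j+g(\langle G\rangle_j-g).$$

Hence $\Delta_n=\max_j\mathbf E\{|G_{jj}-g|\}$ satisfies $|z|\Delta_n\le2\Delta_n+o(1)$. Since $|z|>2$, we conclude that $G_{jj}\simeq g$.

Averaging (3.13) with $\Pi=1$ over $j$ now gives

$$n^{-1}\operatorname{Tr}G\widetilde G\simeq g\tilde g\,\big(1+t\,n^{-1}\operatorname{Tr}G\widetilde G\big).$$

Thus (3.16) holds with

$$q=g^2,\qquad L_t=\frac{g\tilde g}{1-tg\tilde g},\qquad \int_0^1L_t\,dt=-\log(1-g\tilde g).$$

By (3.9), the variance (3.17) equals $V_{[-2,2]}[f]+2\kappa_4f_2^2$. $\square$

REMARK 3.1. Theorem 3.6 of [14] assumes (3.1), (3.3), (1.2), and that all entries have the same third and fourth moments. It is therefore a special case of Theorem 3.1. We do not claim the weaker hypotheses as a main novelty; see [4] for general moment conditions and [13, 15, 17] for less regular test functions.

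## 4. Sample covariance matrices.

4.1. *Generalities.* Let $M=Y^TY$ with $Y=n^{-1/2}X$, where $X$ is a real $m\times n$ matrix with independent entries. Their laws may depend on the indices and on $m,n$. We let $m,n\to\infty$ with $m/n\to c\in(0,\infty)$, and assume that

$$(4.1)\qquad \mathbf E\{X_{\alpha k}\}=0,\quad \mathbf E\{X_{\alpha k}^2\}=a^2,\quad \mathbf E\{X_{\alpha k}^4\}\le C,\quad \frac1{mn}\sum_{\alpha,k}\mathbf E\{X_{\alpha k}^4\}\to\mu_4,$$

$$(4.2)\qquad n^{-2}\sum_{\alpha,k}\mathbf E\{X_{\alpha k}^4\mathbf 1_{|X_{\alpha k}|>\tau\sqrt n}\}\to0\qquad\text{for every }\tau>0 .$$

PROPOSITION 4.1. *Under (4.1), the bound (3.5) holds for sample covariance matrices.*

PROOF. Let $F=\operatorname{Tr}\varphi(M)$, and let $y$ be the $\alpha$th row of $Y$, written as a column. Adding $s$ to $Y_{\alpha k}$ changes $M$ into $M+sB+s^2e_ke_k^T$, where $B=e_ky^T+ye_k^T$ and $\operatorname{Tr}B^2\le4\|y\|^2$.

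The derivative of $\operatorname{Tr}\varphi(A)$ in the direction $e_ke_k^T$ is $\varphi'(A)_{kk}$. So dropping the term $s^2e_ke_k^T$ changes the trace by at most $s^2\|\varphi\|_{\mathcal L}$. Applying (3.4) to $M+sB$, we obtain (2.2) with

$$(4.3)\qquad D_{\alpha k}F=2(Y\varphi'(M))_{\alpha k},\qquad K_{\alpha k}=\|\varphi\|_{\mathcal L}(1+2\|y\|^2).$$

Now $\sum_{\alpha,k}(D_{\alpha k}F)^2\le4\|\varphi\|_{\mathcal L}^2\operatorname{Tr}M$ and $\mathbf E\{\operatorname{Tr}M\}=ma^2$. Also $\mathbf E\{\|y\|^4\}\le n\sum_k\mathbf E\{Y_{\alpha k}^4\}\le C$. Hence (2.3) gives $\mathbf{Var}\{F\}\le C\|\varphi\|_{\mathcal L}^2\,m/n$. $\square$

4.2. *Central limit theorem for linear eigenvalue statistics.* Put $a_\pm=a^2(1\pm\sqrt c)^2$ and $a_m=a^2(1+c)$. The interval $[a_-,a_+]$ corresponds to $\lambda_0=a_m$ and $\rho=a^2\sqrt c$ in (3.7).

THEOREM 4.1. *Let $M$ be a sample covariance matrix satisfying (4.1) and (4.2), and put $\kappa_4=\mu_4-3a^4$. For every $\varphi\in\mathcal L$, the law of $\mathcal N_n^\circ[\varphi]$ tends to the centered normal law with variance*

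$$(4.4)\qquad V_{\mathrm{SC}}[\varphi]=V_{[a_-,a_+]}[\varphi]+\frac{\kappa_4}{4c\pi^2a^8}\Big(\int_{a_-}^{a_+}\varphi(\lambda)\frac{\lambda-a_m}{\sqrt{4a^4c-(\lambda-a_m)^2}}\,d\lambda\Big)^2 .$$

PROOF. By scaling we may take $a=1$. The last term of (4.4) is then $\kappa_4\varphi_1^2$. We use Section 3.2 with

$$H=\begin{pmatrix}0&Y^T\\Y&0\end{pmatrix},\qquad J_1=\{1,\dots,n\},\qquad J_2=\{n+1,\dots,n+m\}.$$

Here $I_j=J_2$ for $j\in J_1$, $I_j=J_1$ for $j\in J_2$, and $\sigma=c$.

Let $\Omega=\{\Re z>0,\ \Im z>y_0\}$, where $y_0\ge1$ is chosen below. The squares of the points of $\Omega$ form an open subset of the upper half-plane. So by Propositions 3.2 and 4.1 we may assume that

$$\varphi'(\lambda)=\sum_r\frac{d_r}{z_r^2-\lambda},\qquad z_r\in\Omega\cup\Omega^*,$$

with the terms in conjugate pairs. Define $f$ by (3.6) with the same $d_r$ and $z_r$. The lower left block of $G(z)$ is $Y(z^2-M)^{-1}$. By (4.3), $\operatorname{Tr}\varphi(M)$ and $\operatorname{Tr}f(H)$ therefore have the same gradient in $Y$, and they differ by a constant. It remains to verify (3.16).

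Write $z^2=1+c+\sqrt c\,(u+u^{-1})$ with $|u|<1$, and put

$$q=u/\sqrt c,\qquad g_1=(1+cq)/z,\qquad g_2=(1+q)/z .$$

Then $z^2q=(1+q)(1+cq)$, so that

$$g_1g_2=q,\qquad zg_1=1+cg_1g_2,\qquad zg_2=1+g_1g_2 .$$

Subtracting the last two equations from (3.12), we get

$$z(G_{jj}-g_1)\simeq(G_{jj}-g_1)\langle G\rangle_j+g_1(\langle G\rangle_j-cg_2),\qquad j\in J_1,$$

$$z(G_{jj}-g_2)\simeq(G_{jj}-g_2)\langle G\rangle_j+g_2(\langle G\rangle_j-g_1),\qquad j\in J_2 .$$

Let $\Delta_n$ be the maximum of $\mathbf E\{|G_{jj}-g_i|\}$ over $i=1,2$ and $j\in J_i$. Since $|g_1|\le1+\sqrt c$ and $|g_2|\le1+1/\sqrt c$, we have $|z|\Delta_n\le C_0\Delta_n+o(1)$, where $C_0$ depends only on $c$. Taking $y_0>C_0$, we obtain $G_{jj}\simeq g_i$ for $j\in J_i$. This gives the first relation in (3.16).

Let $\Pi$ be the projection onto the coordinates in $J_1$, and put $\Sigma_i=n^{-1}\sum_{j\in J_i}(G\Pi\widetilde G)_{jj}$. Marking by a tilde the quantities that correspond to $\tilde z$, we find from (3.13) that

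$$\Sigma_1\simeq g_1\tilde g_1(1+t\Sigma_2),\qquad \Sigma_2\simeq ct\,g_2\tilde g_2\,\Sigma_1 .$$

Hence $\Sigma_2\simeq tu\tilde u(1+t\Sigma_2)$. The left side of the second relation in (3.16) is $2\Sigma_2$, so that relation holds with

$$L_t=\frac{2tu\tilde u}{1-t^2u\tilde u},\qquad \int_0^1L_t\,dt=-\log(1-u\tilde u).$$

The variance (3.17) is thus

$$-2\sum_{r,r'}d_rd_{r'}\log(1-u_ru_{r'})+\kappa_4\Big(\sum_rd_ru_r\Big)^2 .$$

By Proposition 3.3, applied to $\varphi$ with the poles $z_r^2$, this equals $V_{[a_-,a_+]}[\varphi]+\kappa_4\varphi_1^2$. $\square$

REMARK 4.1. Theorem 4.5 of [14] is the special case in which $c\ge1$, $\varphi$ satisfies (1.2), and all entries have the same third and fourth moments. If $m/n\to0$, the proof of Proposition 4.1 shows that $\mathcal N_n^\circ[\varphi]\to0$ in mean square.
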